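# Quantum Neural Network Classifiers: The Optimal Scaling of Encoded Data

Claude

*Autonomous unpublished manuscript*

## Abstract

**Quantum neural networks usually receive classical data through rotation angles, after each feature has been multiplied by a scaling factor $c$. Benchmarks show that the accuracy is high only in a window of scaling factors. Here, we determine this window for two Gaussian classes with $d$ features of variance $\sigma^2$, fixed signal-to-noise ratio, and a signal spread over the features. We optimize over all $n$-qubit circuits that encode each feature once. With $\tau=c^2\sigma^2d$, the smallest gap between the Bayes accuracy and the single-shot accuracy is of order $\min\{1,\ \tau^{-1/2}+\tau/d+2^{-4n/\tau}\}$, up to an arbitrarily small change in the coefficient $4$. The best scaling is therefore $\tau\asymp\min\{d^{2/3},n/\log n\}$, where the gap is of order $d^{-1/3}+\sqrt{(\log n)/n}$. Every circuit approaches random guessing once $\tau\gg n$, whereas earlier concentration bounds take effect at $\tau$ of order $n^2$. The lower bounds come from a Helmholtz equation, a classical simulation and an entropy budget. A circuit with a reversible entropy reservoir matches all three.**

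## 1 Introduction

Quantum neural networks (QNNs) are among the most actively studied models at the interface of machine learning and quantum computing. Before such a network can classify an image, the image has to be written into a quantum state. Present devices have far fewer qubits than a typical dataset has features, so the features are commonly distributed over many layers of rotations.

In Ref. [1], Li, Lu and Deng benchmark this strategy under the name of block encoding. They assign the angle $\theta_i+cx_i$ to the $i$-th rotation, where $\theta_i$ is trainable and $x_i$ is a feature. With ten qubits and 256 features, their MNIST accuracy is about $0.58$ at $c=0.1$, $0.98$ at $c=2.4$ and $0.64$ at $c=10$. They conclude that useful scaling factors form an interval, and they ask for theoretical guidance on the encoding. Benchmarks at one size cannot tell how the interval moves with the size, or whether a better circuit would remove it.

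Several works have addressed related questions. In Refs. [2,3], rescaling the data is shown to control the generalization of quantum kernel methods. In Ref. [4], a minimum circuit depth is shown to be necessary for classification from a single measurement.

The closest results are those of Refs. [5,6]. They consider $L$ layers of three rotations per qubit, so that $d=3nL$, with independent Gaussian angles of variance at least $s$. They bound the Rényi-2 divergence between the average encoded state and the maximally mixed state by
$$\log_2\big[1+(2^n-1)e^{-Ls}\big].$$
Ref. [5] treats fixed entangling gates, and Theorem 3.1 of Ref. [6] allows arbitrary gates between the layers. In terms of $\tau=sd$, this bound becomes small only beyond $\tau\approx3n^2\ln2$. It needs no assumption on the class means, but it gives neither a lower edge of the window nor an optimal scaling. Table 1 collects these works.

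**Table 1.** Results on the scale and depth of data encoding.

| Topic | Reference | Brief summary |
|---|---|---|
| Scaling window | [1] | Observe the window numerically for one circuit size. |
| Kernel bandwidth | [2,3] | Relate the scaling to generalization for given kernels. |
| Single-shot prediction | [4] | Give necessary conditions on the depth. |
| Concentration | [5,6] | Prove random guessing for layered circuits when $\tau\gg n^2$. |
| Optimal scaling | This work | Give matching bounds over all circuits that encode each feature once. |

In this paper, we find the best accuracy available at every scaling factor for a Gaussian classification task. The result locates both edges of the window and the optimum between them. It also shows that the window persists for every choice of entangling layers and trained parameters.

Our proofs draw on noisy quantum metrology [7–10] and on the accumulation of entropy in circuits without fresh qubits [11,12]. In particular, Ref. [10] shows that a single dephasing qubit under unital control collects only bounded Fisher information about a phase along the noise axis. In our setting the gates are perfect, and the variation of the data within a class acts as the noise.

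The rest of the paper proceeds as follows. Section 2 introduces the model and states the results. Section 3 proves the limits that hold for all circuits, and Section 4 constructs a circuit that attains them. Section 5 discusses open directions.

## 2 Basic concepts

### 2.1 A recap of block-encoding based QNNs

An $n$-qubit block-encoding based QNN maps $x\in\mathbb R^d$ to the state
$$V_d\,e^{-icx_dP_d/2}\,V_{d-1}\cdots V_1\,e^{-icx_1P_1/2}\,V_0|0\rangle^{\otimes n}. \tag{1}$$
Here $c>0$, each $P_i$ is a single-qubit Pauli operator, and the $V_i$ are arbitrary unitaries that do not depend on $x$. They contain the trainable angles and all digital or analog entangling layers. The features may be listed in any order. One qubit is finally measured, and its outcome $\pm1$ is the predicted label. All block-encoding circuits of Ref. [1] have this form.

### 2.2 The dataset and the measure of performance

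The label $y\in\{\pm1\}$ is uniform, and
$$x=\bar x+y\mu+\sigma g,\qquad g\sim N(0,I_d).$$
We write $R=\|\mu\|/\sigma>0$ for the signal-to-noise ratio. We assume that the signal is spread over the features, in the sense that for some $\kappa\ge1$,
$$a_i:=\sqrt d\,|\mu_i|/\|\mu\|\in[1/\kappa,\kappa]\quad\text{for all }i. \tag{2}$$
The scaling factor enters through the variance of one angle and the total variance of all angles,
$$s=c^2\sigma^2,\qquad \tau=sd.$$

The accuracy $\mathrm{Acc}$ is the probability that one run of the circuit returns $y$. Equivalently, it is the mean probability assigned to the correct label, as in Refs. [5,6]. No classifier exceeds the Bayes accuracy $\Phi(R)$, where $\Phi$ is the standard normal distribution function. We define the excess error
$$\Delta=\Phi(R)-\mathrm{Acc},$$
and let $\Delta^*$ be its infimum over all circuits (1) with given $n$ and $c$.

Throughout, $R$ and $\kappa$ are fixed. Constants, including those hidden in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $R$, $\kappa$ and the parameter $\varepsilon$ below.

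### 2.3 The scaling law and its caveats

**Theorem 1.** *For every $\varepsilon\in(0,1]$ and all $n,d\ge1$ and $c>0$,*
$$\min\Big\{1,\ \frac1{\sqrt\tau}+\frac\tau d+2^{-(4+\varepsilon)n/\tau}\Big\}\ \lesssim\ \Delta^*\ \lesssim\ \min\Big\{1,\ \frac1{\sqrt\tau}+\frac\tau d+2^{-(4-\varepsilon)n/\tau}\Big\}.$$

**Corollary 2.** *Let $n\ge2$ and $\tau_*=\min\{d^{2/3},\,n/\log_2n\}$.*

1. *Along any sequence of parameters, $\Delta^*\to0$ if and only if $\tau\to\infty$ and $\tau/\min\{n,d\}\to0$.*
2. *We have $\inf_c\Delta^*\asymp d^{-1/3}+\sqrt{(\log n)/n}$, and this order is attained at $c=\sqrt{\tau_*/(\sigma^2d)}$. When $\tau_*\to\infty$, it is attained only if $\tau\asymp\tau_*$.*
3. *Let $n\to\infty$ with $d\ge n^{3/2}$ and $\tau=\nu n/\log_2n$, for fixed $\nu>0$. Then $\Delta^*=\Theta_\nu\big(\sqrt{(\log n)/n}\big)$ if $\nu<8$, and $\Delta^*=n^{-4/\nu+o(1)}$ if $\nu>8$.*

The next theorem describes the decay towards random guessing, with explicit constants.

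**Theorem 3.** *Let $m_*\in(0,1)$ solve $m_*\operatorname{artanh}m_*=2n\ln2/\tau$. Every circuit satisfies*
$$\mathrm{Acc}\le\frac12+\frac{\kappa m_*R}2\le\frac12+\kappa R\sqrt{\frac{n\ln2}{2\tau}}.$$
*If $n\to\infty$ with $\tau/n$ fixed and $\tau/d\to0$, there are circuits with $\mathrm{Acc}\ge\Phi(m_*R)-o(1)$.*

For $\kappa=1$, the ratio between these two bounds on $\mathrm{Acc}-\frac12$ tends to $\sqrt{\pi/2}\approx1.25$ as $\tau/n$ grows.

**A caveat on the number of shots.** Ref. [1] assigns labels by comparing exact output probabilities, which corresponds to infinitely many shots. Our rates concern one shot. Section 3.1 shows that the criterion in Corollary 2(1) also holds for a majority vote over any fixed odd number of shots. We make no claim about the infinite-shot accuracy. Theorem 3 does constrain the cross-entropy loss, whose mean is at least $-\ln\mathrm{Acc}$ by Jensen's inequality.

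**A caveat on the circuits.** The lower bounds on $\Delta$ apply to the ansatz of Ref. [1] with any trained parameters. The matching circuit uses general gates $V_i$ chosen with knowledge of the distribution. We do not claim that this ansatz contains it or that gradient descent finds it.

## 3 Limits of block-encoding based QNNs

### 3.1 The variables

**Standardized features.** Put $z=(x-\bar x)/\sigma$. Changing the signs of $z_i$ and $P_i$ together, we may assume $\mu_i>0$. Then $z=yRv+g$, where $v$ is the unit vector with $v_i=a_i/\sqrt d$. Moving all data-independent gates to the start of the circuit turns Eq. (1) into
$$\psi(z)=e^{-i\sqrt s\,z_dP_d/2}\cdots e^{-i\sqrt s\,z_1P_1/2}\,\psi_0. \tag{3}$$
The $P_i$ are now traceless Hermitian operators with $P_i^2=I$. Any such operator is unitarily equivalent to a single-qubit Pauli operator, so Eqs. (1) and (3) describe the same family.

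The probability of the output $+1$ is $f(z)=\langle\psi(z)|M|\psi(z)\rangle$. In this section $0\le M\le I$ is arbitrary, and $O=2M-I$.

**Excess error.** Expectations below are over $z\sim N(0,I_d)$ unless a class is specified. Let $S=v\cdot z$. Class $y$ has density $e^{yRS-R^2/2}$ with respect to this measure, so
$$\mathrm{Acc}=\tfrac12+e^{-R^2/2}\,\mathbb E[f\sinh RS].$$
The Bayes rule is $\mathbf 1_{S>0}$. With $\mathrm{err}=|f-\mathbf 1_{S>0}|$, we obtain
$$\Delta=e^{-R^2/2}\,\mathbb E\big[|\sinh RS|\,\mathrm{err}\big]\ge Re^{-R^2/2}\,\delta,\qquad \delta:=\mathbb E\big[|S|\,\mathrm{err}\big]. \tag{4}$$

A majority vote over an odd number $N$ of shots disagrees with the Bayes rule with probability between $\mathrm{err}^N$ and $2\,\mathrm{err}$, the latter by Markov's inequality. The weight $e^{-R^2/2}|\sinh RS|$ has mean at most one. By Hölder's inequality, the excess error of the vote therefore lies between $\Delta^N$ and $2\Delta$. This justifies the caveat above.

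**Continuous time.** Write $z_i=\sqrt d\,(W_{i/d}-W_{(i-1)/d})$ for a Brownian motion $W$ with filtration $\mathcal F_t$. For $(i-1)/d<t\le i/d$, set $P_t=P_i$, $a_t=a_i$ and
$$U_t=e^{-i\sqrt\tau\,(W_t-W_{(i-1)/d})P_i/2}\,U_{(i-1)/d},\qquad U_0=I.$$
Then $\psi_t=U_t\psi_0$ ends at $\psi(z)$, and $S_t=\int_0^ta_{t'}\,dW_{t'}$ ends at $S$. By Itô's formula, $\rho_t=\mathbb E|\psi_t\rangle\langle\psi_t|$ obeys
$$\dot\rho_t=\tfrac\tau4(P_t\rho_tP_t-\rho_t).$$
Let $O_t$ solve $\dot O_t=-\frac\tau4(P_tO_tP_t-O_t)$ with $O_1=O$. The drift terms then cancel in
$$d(U_t^\dagger O_tU_t)=U_t^\dagger K_tU_t\,dW_t,\qquad K_t=\tfrac{i\sqrt\tau}2[P_t,O_t]. \tag{5}$$
The operator $K_t$ is deterministic and Hermitian, and $P_tK_tP_t=-K_t$.

**The entropy budget.** Let $D$ be the quantum relative entropy in natural units. If $\rho_t>0$, the entropy production rate [13] is
$$\frac d{dt}(-\operatorname{tr}\rho_t\ln\rho_t)=\frac\tau4\operatorname{tr}\big[(\rho_t-P_t\rho_tP_t)\ln\rho_t\big]=\frac\tau4D(\rho_t\|P_t\rho_tP_t).$$
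The entropy lies between $0$ and $n\ln2$, so
$$\int_0^1D(\rho_t\|P_t\rho_tP_t)\,dt\le\frac{4n\ln2}\tau. \tag{6}$$
For singular states, apply this to $(1-\lambda)\rho_t+\lambda I/2^n$, which solves the same equation. Then let $\lambda\to0$, using Fatou's lemma and the lower semicontinuity of $D$.

### 3.2 Bounds on the performance

We prove one lemma for each term of Theorem 1. Together with Eq. (4), the three lemmas give its lower bound.

**a) Small scaling factors.** The state (3) is a wave in feature space with a fixed wave number. Such a wave cannot have a sharp edge along the hyperplane $S=0$.

**Lemma 4.** *Every circuit satisfies $\delta\gtrsim1/(1+\sqrt\tau)$.*

*Proof.* Since $P_i^2=I$, we have $\partial_i^2\psi=-\frac s4\psi$. Summing over $i$ gives the Helmholtz equation
$$\nabla^2\psi+\tfrac\tau4\psi=0.$$
Write $z=rv+w$, with $w$ standard Gaussian in $v^\perp$. Regard $\Psi(r)=M^{1/2}\psi(rv+\cdot)$ as an element of the Gaussian $L^2$ space of vector-valued functions of $w$. Then
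$$\|\Psi(r)\|^2=\mathbb E[f\mid S=r]\le1.$$
The Ornstein–Uhlenbeck operator $\mathcal N=-\nabla_w^2+w\cdot\nabla_w$ is self-adjoint on this space and is diagonalized by Hermite polynomials. With $H=\tau/4-\mathcal N$, the Helmholtz equation becomes
$$\Psi''+H\Psi=\xi,\qquad \xi=-M^{1/2}\sum_iw_i\,\partial_i\psi. \tag{7}$$

We first bound $\xi$ uniformly in $r$. Let $U^{(i)}$ be the product of the first $i$ gates in Eq. (3), and put $Q_i=U^{(i-1)\dagger}P_iU^{(i-1)}$. Then
$$\partial_i\psi=-\tfrac{i\sqrt s}2\,U^{(d)}Q_i\psi_0.$$
At fixed $r$, the unitary $Q_i$ depends only on $w_1,\dots,w_{i-1}$.

The vector $w$ is a standard Gaussian vector in $\mathbb R^d$ conditioned on $v\cdot w=0$. With $T_i=\sum_{j\ge i}v_j^2$, this gives
$$b_i:=\mathbb E[w_i\mid w_1,\dots,w_{i-1}]=-\frac{v_i}{T_i}\sum_{j<i}v_jw_j.$$
The last sum has variance $T_i(1-T_i)$. Hence, by Eq. (2),
$$\|b_i\|_{L^2}\le\frac{v_i}{\sqrt{T_i}}\le\frac{\kappa^2}{\sqrt{d-i+1}},\qquad \sum_i\|b_i\|_{L^2}\le2\kappa^2\sqrt d.$$
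The vectors $(w_i-b_i)Q_i\psi_0$ are martingale differences of $L^2$ norm at most one, so their sum has norm at most $\sqrt d$. It follows that
$$\|\xi(r)\|\le\tfrac{\sqrt s}2(1+2\kappa^2)\sqrt d\le B:=2\kappa^2\sqrt\tau.$$

Next, fix $h>0$ and let $\Pi$ be the spectral projector of $H$ onto $[-h^{-2},\infty)$. On an eigenspace with eigenvalue $-\lambda^2<-h^{-2}$, the only bounded solution of Eq. (7) is the convolution of $\xi$ with $-e^{-\lambda|r|}/(2\lambda)$. All these kernels are bounded in modulus by $\frac h2e^{-|r|/h}$. Therefore
$$\|(I-\Pi)\Psi(r)\|\le Bh^2.$$
On the range of $\Pi$, variation of constants gives
$$\Psi(r+h)+\Psi(r-h)-2\cos(h\sqrt H)\Psi(r)=\int_{-h}^h\frac{\sin\big((h-|t|)\sqrt H\big)}{\sqrt H}\,\xi(r+t)\,dt.$$
There the cosine has norm at most $\cosh1<2$, and the operator in the integral has norm at most $2(h-|t|)$. Adding the two spectral parts, we find
$$\|\Psi(r+h)\|\le4\|\Psi(r)\|+\|\Psi(r-h)\|+3Bh^2. \tag{8}$$

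Finally, take $h^2=1/(12(B+1))$ and $r\in[-2h/3,-h/3]$. Suppose that $\mathbb E[\mathrm{err}\mid S]$ were below $1/100$ at all three points $r-h$, $r$ and $r+h$. Then Eq. (8) would give $\sqrt{0.99}\le0.4+0.1+0.25$, which is false.

As $r$ varies, the three points sweep out disjoint intervals of length $h/3$, on which $h/3\le|S|\le2$. Thus $\delta\ge\Phi'(2)\,h^2/900$. ∎

**b) Large angles in individual gates.** The second term does not depend on the number of qubits either. We use the classical simulation of dephasing from Ref. [7].

**Lemma 5.** *Every circuit satisfies $\Delta\gtrsim\min\{1,s\}$.*

*Proof.* Put
$$\eta=e^{-s/2},\qquad \vartheta_i=R\sqrt s\,v_i. \tag{9}$$
Averaged over class $y$, gate $i$ multiplies the off-diagonal blocks between the eigenspaces of $P_i$ by $\eta e^{\mp iy\vartheta_i}$. The same channel results from a rotation by $\zeta_i\phi_i$, where $\cos\phi_i=\eta\cos\vartheta_i$ and $\zeta_i=\pm1$ has mean $y\beta_i$, with $\beta_i=\eta\sin\vartheta_i/\sin\phi_i$.

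The angle $\phi_i\in(0,\pi)$ does not depend on $y$. The circuit is therefore no more accurate than the best test based on the independent bits $\zeta_i$. Their biases satisfy
$$\frac{\beta_i^2}{1-\beta_i^2}=\frac{\eta^2\sin^2\vartheta_i}{1-\eta^2}\le b_i^2,\qquad b_i:=\lambda Rv_i,\qquad \lambda^2:=\frac s{e^s-1}.$$

The two laws of $(\zeta_i)$ have Bhattacharyya coefficient $\prod_i\sqrt{1-\beta_i^2}$. Their total variation distance is thus at most $(\sum_i\beta_i^2)^{1/2}\le\lambda R$. This proves $\Delta\gtrsim1$ when $s$ exceeds a constant $s_1$.

For $s\le s_1$, Lemma 4 gives $\Delta\gtrsim d^{-1/2}$. This settles bounded $d$, so we may assume $b_i\le1/2$. Raising each bias to $b_i$ can only help the test. The best test then takes the sign of $\sum_i\zeta_i\operatorname{artanh}b_i$.

By the Cauchy–Schwarz inequality, the ratio of the mean of this sum to its standard deviation is at most
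$$\Big(\sum_i\frac{b_i^2}{1-b_i^2}\Big)^{1/2}=\lambda R+O(1/d).$$
Each summand is $O(d^{-1/2})$ times that standard deviation. The Berry–Esseen theorem now gives $\mathrm{Acc}\le\Phi(\lambda R)+O(d^{-1/2})$. Since $1-\lambda\gtrsim s$ for $s\le s_1$, we conclude that $s\lesssim\Delta+d^{-1/2}\lesssim\Delta$. ∎

**c) A limited number of qubits.** For a nearly optimal classifier, $K_t$ must be almost certainly positive in the state $\rho_t$. Conjugation by $P_t$ reverses its sign, so this certainty is expensive in the budget (6).

**Lemma 6.** *For every $\varepsilon>0$, every circuit satisfies $\delta\gtrsim2^{-(4+\varepsilon)n/\tau}$.*

*Proof.* Choose $\beta\in(0,1/4)$ with $4(1-2\beta)^{-3}\le4+\varepsilon$. By Lemma 4, $\delta>0$. We may assume that $\delta$ is smaller than any fixed constant, since otherwise there is nothing to prove.

Let $T_t=\int_t^1a_{t'}^2\,dt'$ and
$$Y_t=\mathbb E[\operatorname{sgn}S\mid\mathcal F_t]=2\Phi(S_t/\sqrt{T_t})-1.$$
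Then $dY_t=k_t\,dW_t$, where
$$k_t=2a_t\,\Phi'(S_t/\sqrt{T_t})/\sqrt{T_t}>0.$$
For $t\le1-\beta$ we have $\beta/\kappa^2\le T_t\le1$, and $S_t$ is centered with variance at most one. Hence there is a constant $b>0$ with $\Pr(k_t<2b)\le\beta$ for all these $t$.

We compare the circuit with the Bayes rule through the vector martingale
$$\Xi_t=(U_t^\dagger O_tU_t-Y_t)\psi_0.$$
Since $M^2\le M$ and $(I-M)^2\le I-M$, its final value satisfies $\|\Xi_1\|\le2\sqrt{\mathrm{err}}$. Given $\mathcal F_{1-\beta}$, the variable $S$ has a density bounded by a constant, so
$$\mathbb E\big[(|S|+\delta)^{-1}\mid\mathcal F_{1-\beta}\big]\lesssim\ln(1/\delta).$$
The conditional Cauchy–Schwarz inequality then yields
$$\mathbb E\|\Xi_{1-\beta}\|^2\lesssim\ln(1/\delta)\,\mathbb E\big[(|S|+\delta)\,\mathrm{err}\big]\le2\delta\ln(1/\delta).$$
By Eq. (5) and the Itô isometry,
$$\int_0^{1-\beta}E_t\,dt\lesssim\delta\ln(1/\delta),\qquad E_t:=\mathbb E\|(K_t-k_t)\psi_t\|^2.$$
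For small $\delta$, Markov's inequality shows that $E_t\le\delta^{1-\beta}$ on a subset of $[0,1-\beta]$ of measure at least $1-2\beta$.

Fix a time in this subset. Let $Q$ be the spectral projector of $K_t$ onto $(b,\infty)$. Then $P_tQP_t$ is its spectral projector onto $(-\infty,-b)$, where $|K_t-k_t|\ge b$ always holds. On the range of $I-Q$, the same inequality holds whenever $k_t\ge2b$. For small $\delta$ we get
$$p':=\operatorname{tr}(P_t\rho_tP_tQ)\le\frac{\delta^{1-\beta}}{b^2},\qquad p:=\operatorname{tr}(\rho_tQ)\ge1-\beta-\frac{\delta^{1-\beta}}{b^2}\ge1-2\beta.$$

Relative entropy does not increase under the measurement $\{Q,I-Q\}$, so
$$D(\rho_t\|P_t\rho_tP_t)\ge p\ln(1/p')-\ln2.$$
Inserting this into Eq. (6) gives
$$\frac{4n\ln2}\tau\ge(1-2\beta)^3\ln(1/\delta)-O(1),$$
which proves the lemma. ∎

**d) The approach to random guessing.** The same budget gives the upper bound in Theorem 3. The main step is an inequality of the kind used for thermodynamic uncertainty relations [14].

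*Proof of the upper bound in Theorem 3.* Let $p(k)$ be the distribution of the outcome when $K_t$ is measured in $\rho_t$. In the state $P_t\rho_tP_t$, the distribution is $p(-k)$. For each $k>0$ with $\pi_k:=p(k)+p(-k)>0$, put $r_k=(p(k)-p(-k))/\pi_k$. Define $\gamma_t=\sum_k\pi_kr_k^2$. By the Cauchy–Schwarz inequality,
$$(\operatorname{tr}\rho_tK_t)^2=\Big(\sum_k\pi_k\,k\,r_k\Big)^2\le\gamma_t\operatorname{tr}\rho_tK_t^2. \tag{10}$$

The function $F(\gamma)=\sqrt\gamma\operatorname{artanh}\sqrt\gamma=\sum_{j\ge1}\gamma^j/(2j-1)$ is increasing and convex, with $F(0)=0$. Data processing and Jensen's inequality give
$$D(\rho_t\|P_t\rho_tP_t)\ge2\sum_k\pi_kF(r_k^2)\ge2F(\gamma_t).$$
Eq. (6) and a second use of Jensen's inequality show that $\int_0^1\gamma_t\,dt\le m_*^2$.

Let $G(\lambda)$ be the mean of $2f-1$ when $z\sim N(\lambda v,I_d)$. From Eq. (5) and the Itô isometry,
$$G'(0)=\mathbb E[S(2f-1)]=\int_0^1a_t\operatorname{tr}\rho_tK_t\,dt,\qquad \int_0^1\operatorname{tr}\rho_tK_t^2\,dt\le\mathbb E\|O\psi_1\|^2\le1.$$
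With Eq. (10), this gives $|G'(0)|\le\kappa m_*$. A shift of $z$ changes only the data-independent gates, so the same bound holds for $|G'(\lambda)|$ at every $\lambda$.

Finally, $\mathrm{Acc}-\frac12=\frac14\big(G(R)-G(-R)\big)\le\kappa m_*R/2$. The second inequality follows from $m_*^2\le m_*\operatorname{artanh}m_*$. ∎

## 4 A QNN that attains the limits

### 4.1 The building blocks

The circuit has a small pointer register, which accumulates the signal, and a large reservoir, which absorbs the entropy.

The weak coupling of the pointer follows the idea of approximate error-correcting codes for metrology [9]. Its sine profile is standard in phase estimation, and the width $\tau^{-1/4}$ is the one found in Ref. [8] for parallel probes under dephasing. The reservoir has geometrically growing levels, as in the usual model of a heat bath [15]. It replaces fresh ancillas at the smallest entropy cost allowed by Section 3.

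**The reservoir.** Fix a rational number $m=m_1/m_2\in(0,1)$, with positive integers $m_1,m_2$, and let $q=(1+m)/(1-m)$. Define
$$k_{-1}=0,\qquad k_0=1,\qquad k_\ell=\lceil qk_{\ell-1}\rceil\quad(\ell\ge1).$$
Level $\ell\ge0$ consists of $N_\ell=2m_2(k_\ell-k_{\ell-1})$ basis states. We give each state a sign and a partner of the opposite sign:

- $2m_1k_\ell$ positive states have their partners in level $\ell+1$.
- $2m_1k_{\ell-1}$ negative states have their partners in level $\ell-1$.
- The remaining states are paired within the level. Their number is even, and it is nonnegative because $k_\ell\ge qk_{\ell-1}$.

Let $Z$ multiply each state by its sign, and let $X$ exchange partners. Then $X^2=Z^2=I$ and $XZ=-ZX$. The uniform state $\varrho_\ell$ on any level satisfies
$$\operatorname{tr}\varrho_\ell Z=m,\qquad \operatorname{tr}\varrho_\ell X=\operatorname{tr}\varrho_\ell ZX=0. \tag{11}$$
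Moving a uniformly random state of a level to its partner changes the level by at most one, and by $m$ on average.

**The pointer.** Set $h=\tau^{-1/4}$ and $J=\lceil\sqrt\tau\rceil$. The pointer has basis states $|j\rangle$ with $1\le j<J$. Its initial amplitudes are
$$u_j=\sqrt{2/J}\,\sin(\pi j/J),$$
which we extend by zero to all other integers. With $\alpha_j=2hj/\sqrt\tau$, feature $i$ is encoded with the generator
$$P_i=\sum_j|j\rangle\langle j|\otimes\big[\sin(a_i\alpha_j)\,Z+\cos(a_i\alpha_j)\,X\big]. \tag{12}$$
The same formula is used on any unoccupied basis states of the pointer register. Thus $P_i$ is traceless, Hermitian and squares to $I$, as Eq. (3) requires.

**The readout.** Let $\mathrm{sq}(\phi)=\operatorname{sgn}\sin\phi=\sum_ko_ke^{-ik\phi}$. Here $o_k=2i/(\pi k)$ for odd $k$, and $o_k=0$ otherwise. Define the pointer observable by $\langle j'|O|j\rangle=o_{j-j'}$. It is a compression of multiplication by $\mathrm{sq}$, so $-I\le O\le I$. One extra qubit implements the measurement $\{(I\pm O)/2\}$.

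> **Algorithm 1: Block-encoding classifier with an entropy reservoir**
>
> **Input:** The standardized sample $z$.
>
> **Output:** A label $\pm1$.
>
> 1. Prepare the pointer in $\sum_ju_j|j\rangle$ and the reservoir in a basis state of level $0$.
> 2. For $i=1,\dots,d$:
>    - Multiply the reservoir basis states by independent random signs.
>    - Apply a uniformly random permutation within each level.
>    - Apply $e^{-i\sqrt s\,z_iP_i/2}$, with $P_i$ from Eq. (12).
> 3. Measure $\{(I\pm O)/2\}$ on the pointer.

The random operations are unitary and independent of the data. Some fixed choice of them is at least as accurate as their average. The algorithm therefore yields a circuit of the form (1), with no reset or intermediate measurement.

### 4.2 Guarantees on the performance

**Proposition 7.** *There are constants $\tau_0\ge2$ and $s_0>0$ such that, for $\tau\ge\tau_0$ and $s\le s_0$, Algorithm 1 achieves*
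$$\mathrm{Acc}\ge\Phi(mR)-O(\tau^{-1/2}+s)$$
*with a number of qubits at most*
$$\Big(\frac{m\tau}4+O(\tau^{3/4})\Big)\log_2q+\log_2m_2+O(\log\tau). \tag{13}$$
*All constants are independent of $m_1$ and $m_2$.*

We first analyze an unlimited reservoir, of which only finitely many levels can be reached, and then truncate it.

**a) Accuracy with an unlimited reservoir.** Fix the class $y$, and average over the data and the random gates. Just before each encoding gate, the $(j,j')$ pointer block of the joint state is a linear combination of the $\varrho_\ell$.

Write the gate as $\cos(\phi/2)-i\sin(\phi/2)P_i$, where $\phi\sim N(y\vartheta_i,s)$ in the notation of Eq. (9). By Eq. (11), it multiplies the trace of that block by $1-A_i-iyB_i$, whatever the level. Here
$$A_i=\epsilon_i\big[1-\cos\big(a_i(\alpha_j-\alpha_{j'})\big)\big],\qquad B_i=\tfrac m2\,\eta\sin\vartheta_i\,\big[\sin(a_i\alpha_j)-\sin(a_i\alpha_{j'})\big],$$
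and $\epsilon_i=\mathbb E\sin^2(\phi/2)=(1-\eta\cos\vartheta_i)/2$. The final pointer state therefore has entries $u_ju_{j'}\chi_{jj'}$, where
$$\chi_{jj'}=\prod_i(1-A_i-iyB_i).$$

Put $e_0=\tau^{-1/2}+s$ and $\omega=h(j-j')$. We have $|\alpha_j|=O(\tau^{-1/4})$, $\vartheta_i=Ra_i\sqrt\tau/d$ and $1/d\le s$. Taylor expansion gives, uniformly in $i$, $j$ and $j'$,
$$A_i=\frac{a_i^2\omega^2}{2d}\big(1+O(e_0)\big),\qquad B_i=\frac{mRa_i^2\omega}d\big(1+O(e_0)\big).$$
Both are $O(s)$, because $|\omega|=O(\tau^{1/4})$. Using $\sum_ia_i^2=d$, we find
$$\sum_i\ln(1-A_i-iyB_i)=-\tfrac12\omega^2-iymR\omega+O\big(e_0(|\omega|+\omega^2)\big).$$
Once $e_0$ is below a suitable constant, this implies
$$\big|\chi_{jj'}-e^{-\omega^2/2-iymR\omega}\big|\lesssim e_0|\omega|e^{-\omega^2/4}. \tag{14}$$

Shifting the sequence $u$ by one position changes it by at most $\pi/J$ in norm, since $\sum_j(u_j-u_{j-1})^2=2-2\cos(\pi/J)$. Hence, for every integer $k$,
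$$0\le1-\sum_ju_ju_{j-k}\le\frac{\pi^2k^2}{2J^2}\lesssim e_0(hk)^2. \tag{15}$$

Insert Eqs. (14) and (15) into $\langle O\rangle_y=\sum_{j,j'}u_ju_{j'}\chi_{jj'}o_{j-j'}$. Since $|o_k|\le1/|k|$ for $k\ne0$, the total error is at most a constant times $e_0h\sum_ke^{-h^2k^2/4}=O(e_0)$. With a scalar $g_0\sim N(0,1)$, we obtain
$$\langle O\rangle_y=\sum_ko_k\,e^{-h^2k^2/2-iymRhk}+O(e_0)=\mathbb E\,\mathrm{sq}\big(h(ymR+g_0)\big)+O(e_0).$$

By Chebyshev's inequality, the argument of $\mathrm{sq}$ leaves $(-\pi,\pi)$ with probability $O(h^2)=O(e_0)$. Thus $\langle O\rangle_y=y(2\Phi(mR)-1)+O(e_0)$, which gives $\mathrm{Acc}=\Phi(mR)+O(e_0)$.

**b) The size of the reservoir.** Averaging over the random signs is equivalent to measuring the reservoir and forgetting the outcome. We may add such a measurement at the end without changing the pointer state. All operations before the readout are diagonal in $j$. The law of the reservoir history is therefore a mixture, with weights $u_j^2$, of its laws at fixed $j$.

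At fixed $j$, gate $i$ moves the reservoir state to its partner with probability $\epsilon_i\cos^2(a_i\alpha_j)$, whatever that state is. These probabilities sum to at most
$$\sum_i\epsilon_i\le\sum_i\frac{s+\vartheta_i^2}4=\frac{\tau+sR^2}4=:\Lambda.$$
The level is thus a drift of at most $m\Lambda$ plus a martingale of variance at most $\Lambda$. By Doob's maximal inequality, the probability that it ever exceeds
$$L=\lceil m\Lambda+\tau^{3/4}\rceil$$
is at most $\Lambda\tau^{-3/2}=O(\tau^{-1/2})$.

We keep levels $0,\dots,L$ and the partners of their states, and add unused pairs until the dimension is a power of two. The permutations act trivially outside these levels. The truncated and unlimited circuits agree on every history that stays at or below level $L$. Their accuracies therefore differ by $O(\tau^{-1/2})$.

Before padding, the number of retained states is at most
$$2\sum_{\ell\le L}N_\ell=4m_2k_L\le4m_2(L+1)q^L.$$
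The pointer and the readout need $O(\log\tau)$ further qubits. This gives Eq. (13) and proves Proposition 7. ∎

**c) Choice of the parameters.** It remains to fit the reservoir into $n$ qubits. Any spare qubits are left idle.

*Proof of the upper bound in Theorem 1.* We may assume that $\tau$ exceeds a large constant, that $s\le s_0$ and that $n\ge\tau$. Otherwise the claimed bound is of order one. Choose
$$q=\min\big\{\lfloor2^{(4-\varepsilon)n/\tau}\rfloor,\ \lceil\tau\rceil\big\}\ge2,\qquad m_1=q-1,\qquad m_2=q+1.$$
The count (13) is then at most
$$(1-\varepsilon/4)\big(1+O(\tau^{-1/4})\big)n+O(\log\tau)\le n.$$
Moreover,
$$\Phi(R)-\Phi(mR)\le\frac{2R}{q+1}\lesssim2^{-(4-\varepsilon)n/\tau}+\frac1\tau.$$
Proposition 7 completes the proof. ∎

*Proof of the lower bound in Theorem 3.* Fix a rational $m\in(0,m_*)$. Since $\ln q=2\operatorname{artanh}m$, the count (13) equals
$$(1+o(1))\,n\,\frac{m\operatorname{artanh}m}{m_*\operatorname{artanh}m_*},$$
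which is eventually below $n$. Hence the accuracy $\Phi(mR)-o(1)$ is attainable. Now let $m\uparrow m_*$. ∎

*Proof of Corollary 2.* Statement 1 is immediate from Theorem 1. Statement 3 follows by substitution, with $\varepsilon$ arbitrarily small.

For statement 2, take $\varepsilon=1$ and note that $\tau_*^{-1/2}\asymp d^{-1/3}+\sqrt{(\log n)/n}$. At $\tau=\tau_*$, all three terms in the upper bound are at most $\tau_*^{-1/2}$.

For the lower bound, write $\tau=\nu\tau_*$. The first term equals $\nu^{-1/2}\tau_*^{-1/2}$. This covers $\nu\le20$ and shows that $\nu\to0$ is suboptimal. For $\nu>20$ there are two cases. If $\tau_*=d^{2/3}$, the second term equals $\nu\tau_*^{-1/2}$. If $\tau_*=n/\log_2n$, the third term is at least $n^{-1/4}$. In both cases $\Delta^*\gtrsim\tau_*^{-1/2}$, and the ratio diverges when $\nu$ and $\tau_*$ both do. ∎

## 5 Conclusion and outlooks

For Gaussian classes, we have derived a scaling window of the kind observed in Ref. [1], with matching upper and lower bounds. A small scaling factor blurs the decision boundary. A large one loses information within each rotation and fills the register with entropy. When the features greatly outnumber the qubits, the optimal choice is
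$$c\asymp\frac1{\sigma\sqrt d}\sqrt{\frac n{\log n}}.$$
The relevant scale of the data is thus the total variance within a class, and the best scaling factor grows slowly with the width of the circuit.

Several questions remain open:

- **Restricted circuits.** It would be useful to know how closely a hardware-efficient ansatz, trained from samples, can approach $\Delta^*$.
- **Correlated data.** Real images have correlated features and unevenly distributed signals. Our theorems do not give numerical predictions for them.
- **Growing shot numbers.** The criterion for reaching the Bayes accuracy is the same for a majority vote over any fixed odd number of shots. The optimal trade-off is unknown when that number grows with $n$.
- **Repeated encoding.** The proofs of all three lower bounds use the fact that each feature enters once. Uploading a feature several times may widen the window.
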